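\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the random ergodic theorem]{A Short Proof of the Random Ergodic Theorem in Non-commutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a positive Dunford--Schwartz operator on a semifinite von Neumann algebra $M$, and select each integer $n\geq1$ independently with probability $n^{-\alpha}$, where $0<\alpha<1$. Le Merdy and Zadeh showed that, almost surely, the averages of $T$ along the selected integers converge bilaterally almost uniformly on $L^p(M)$, $1<p<\infty$. We give a short proof of this theorem. The random part of the averages is factored through a Hankel matrix, whose norm is bounded by expanding a trace. The argument also applies, with no dilation, to positive contractions on a single $L^p$-space.
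\end{abstract}

\maketitle

\section{Introduction}\label{1}

Birkhoff's theorem gives the almost everywhere convergence of time averages taken over all the integers. Bourgain discovered that for functions in $L^p$, $p>1$, much thinner sets of times will do. His examples include the values of a polynomial \cite{B2} and, almost surely, the sequence $n_1<n_2<\cdots$ obtained by keeping each integer $n$ independently with probability $n^{-\alpha}$, $0<\alpha<1$ \cite{B}.
\smallskip

On a semifinite von Neumann algebra $M$, the role of almost everywhere convergence is played by bilateral almost uniform (b.a.u.) convergence. After the work of Lance \cite{La} and Yeadon \cite{Y}, Junge and Xu \cite{JX} proved the individual ergodic theorem in $L^p(M)$ for positive Dunford--Schwartz operators $T$. Le Merdy and Zadeh \cite[Theorem 5.2]{LZ} recently obtained its random version: almost surely, the averages
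$$
\frac1m\sum_{k=1}^m T^{n_k}(x)
$$
converge b.a.u.\ for every $x\in L^p(M)$, $1<p<\infty$. Their theorem has since been used in \cite{CLZ} to reach $p=1$ for trace-preserving Jordan isomorphisms and $\alpha<\frac12$. For prime and polynomial times, see \cite{HW,HLRW}.
\smallskip

The proof in \cite{LZ} has two main parts. The first bounds the operator $\sum_{n\leq N}Y_nT^n$, where the $Y_n$ are the centred selectors. It goes through von Neumann's inequality and the supremum of a random trigonometric polynomial, and uses Bernstein's inequality, a net on the circle and two Chernoff bounds. The second part converts this bound into b.a.u.\ convergence. It uses an order description of the spaces $L^p(M;\ell^\infty)$ and $L^p(M;c_0)$, and a family of lacunary sequences whose ratios tend to $1$.
\smallskip

We simplify both parts. For the first, we note that $\sum_{n\leq N}nY_nT^n$ factors through a truncation of the scalar Hankel matrix $(Y_{i+j-1})$. One count of moments bounds the norm of this matrix and gives the law of large numbers as well. No harmonic analysis, concentration inequality or functional calculus for contractions is needed. For the second part, we choose the projection at the outset, from one explicit element of $L^p(M)$. What remains is a monotonicity argument for bounded operators along the single sequence $j^s$. Apart from standard properties of $L^p(M)$, we quote only the ergodic theorem for the ordinary averages, which \cite{LZ} uses in a stronger form.
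\smallskip

The proof involves $T$ only as an operator on the given space $L^p(M)$. It therefore also yields \cite[Theorem 5.7]{LZ} on separating contractions, which was proved there by dilation. Combined with the preprint \cite{GHR}, it covers all positive contractions on $L^p(M)$.
\smallskip

The ingredients have the following origins. From \cite{B,LZ} we keep the splitting into mean and fluctuation, and the use of interpolation and partial summation. Estimating polynomials of an operator through Hankel matrices is an idea of Peller \cite{Pe}, and our factorisation is an elementary form of Haase's transference method \cite{Ha}. The trace expansion is Wigner's moment method, applied to Hankel matrices in \cite{BDJ}. Cutting by a spectral projection is the idea behind \cite[Lemma 6.2]{JX}, and filling the gaps of a subsequence by monotonicity is classical; see \cite{Et} and \cite[Appendix A]{FLW}. Our contribution is to combine them into a proof of the random ergodic theorem.
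\smallskip

Section~\ref{2} lists the background. Section~\ref{3} contains all the probability, and Section~\ref{4} the factorisation. The theorem is stated and proved in Section~\ref{5}, which ends with the case of a single $L^p$-space.

\section{Preliminaries on non-commutative $L^p$-spaces}\label{2}

Let $M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L^p(M)$, $1\leq p\leq\infty$, be the associated spaces, with $L^\infty(M)=M$; see \cite{PX}. We write $p'$ for the conjugate exponent of $p$. The $L^p$-space of the direct sum of $N$ copies of $M$ is $\ell^p_N(L^p(M))$. The Riesz--Thorin theorem holds in this setting: if a linear map has norm at most $C_k$ on $L^{r_k}$ for $k=0,1$, and $\frac1p=\frac{1-\theta}{r_0}+\frac{\theta}{r_1}$ with $0\leq\theta\leq1$, then it has norm at most $C_0^{1-\theta}C_1^\theta$ on $L^p$.

We say that $u_N\to u$ b.a.u.\ if each $\varepsilon>0$ admits a projection $e\in M$ with $\tau(1-e)<\varepsilon$ and $\norm{e(u_N-u)e}_\infty\to0$. Projections satisfy $\tau(1-\bigwedge_k e_k)\leq\sum_k\tau(1-e_k)$, so b.a.u.\ convergence is preserved by linear combinations.

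Let $1\leq p<\infty$, $c\in L^p(M)_+$ and $\lambda>0$. The spectral projection $f=\chi_{[0,\lambda]}(c)$ satisfies Chebyshev's inequality
\begin{equation}\label{Cheb}
\tau(1-f)\leq\lambda^{-p}\norm{c}_p^p.
\end{equation}
For any projection $e\leq f$ we have $ece\leq\lambda e$. Hence, for self-adjoint $u\in L^p(M)$ and $t\geq0$,
\begin{equation}\label{Cut}
-tc\leq u\leq tc\quad\Longrightarrow\quad eue\in M\ \hbox{ and }\ \norm{eue}_\infty\leq t\lambda.
\end{equation}

We shall use partial summation twice, in the following form.

\begin{lemma}\label{Abel}
Let $a>b>0$ and let $(u_n)_{n\geq1}$ be a sequence in a normed space. If $\sum_{n=1}^Nu_n=o(N^a)$, then $\sum_{n=1}^Nn^{-b}u_n=o(N^{a-b})$.
\end{lemma}

\begin{proof}
With $U_n=u_1+\cdots+u_n$, we have
$$
\sum_{n=1}^Nn^{-b}u_n=N^{-b}U_N+\sum_{n=1}^{N-1}\bigl(n^{-b}-(n+1)^{-b}\bigr)U_n.
$$
The $n$-th term of the last sum is $o(n^{a-b-1})$, and $a-b>0$.
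\end{proof}

\section{Random selectors and a Hankel matrix}\label{3}

Fix $0<\alpha<1$ and put $\beta=1-\alpha$. On a probability space $(\Omega,\mathbb P)$, take independent $\{0,1\}$-valued variables $X_n$, $n\geq1$, with $\mathbb P(X_n=1)=n^{-\alpha}$. Put
$$
Y_n=X_n-n^{-\alpha}\qquad\hbox{and}\qquad W_N=\sum_{n=1}^Nn^{-\alpha}\sim\frac{N^\beta}{\beta},
$$
and let $n_1<n_2<\cdots$ be the integers $n$ with $X_n=1$.

Let $H_N=(h_{ij})_{1\leq i,j\leq N}$ be the real symmetric matrix with entries
$$
h_{ij}=\begin{cases}Y_{i+j-1}&\hbox{if }i+j-1\leq N,\\ 0&\hbox{otherwise,}\end{cases}
$$
and let $\norm{H_N}$ be its operator norm on $\ell^2_N$.

\begin{proposition}\label{Hankel}
There is a measurable set $\Omega'\subset\Omega$ of probability one on which
\begin{equation}\label{Good}
\norm{H_N}=o(N^{3\beta/4})\qquad\hbox{and}\qquad\sum_{n=1}^NY_n=o(N^{3\beta/4}).
\end{equation}
\end{proposition}

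\begin{proof}
Fix an integer $q>4/\beta$ and consider
$$
\Sigma_N=\sum_{1\leq m_1,\ldots,m_{2q}\leq N}\bigl\vert\mathbb E[Y_{m_1}\cdots Y_{m_{2q}}]\bigr\vert.
$$
By independence, a term vanishes if some integer occurs exactly once among the $m_k$. Otherwise the set $F=\{m_1,\ldots,m_{2q}\}$ has at most $q$ elements, and the term is at most $\prod_{n\in F}n^{-\alpha}$, because $\vert Y_n\vert\leq1$ and $\mathbb E[Y_n^2]\leq n^{-\alpha}$. Each such $F$ comes from at most $q^{2q}$ terms. Sorting the sets $F$ by their cardinality $r$, we get
$$
\Sigma_N\leq q^{2q}\sum_{r=1}^qW_N^r=O(N^{\beta q}).
$$

Since $H_N$ is real and symmetric,
$$
\norm{H_N}^{2q}\leq{\rm Tr}(H_N^{2q})=\sum_{1\leq i_1,\ldots,i_{2q}\leq N}h_{i_1i_2}h_{i_2i_3}\cdots h_{i_{2q}i_1}.
$$
Put $m_k=i_k+i_{k+1}-1$, with $i_{2q+1}=i_1$. The summand equals $Y_{m_1}\cdots Y_{m_{2q}}$ if all $m_k\leq N$, and is zero otherwise. Moreover, $i_1$ and the $m_k$ determine all the $i_k$. Hence $\mathbb E\norm{H_N}^{2q}\leq N\Sigma_N$. Expanding the power also gives $\mathbb E(Y_1+\cdots+Y_N)^{2q}\leq\Sigma_N$. Thus, for some constant $C$,
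$$
\mathbb E\sum_{N=1}^\infty\frac{\norm{H_N}^{2q}+(Y_1+\cdots+Y_N)^{2q}}{N^{3\beta q/2}}\leq C\sum_{N=1}^\infty N^{1-\beta q/2}<\infty.
$$
Let $\Omega'$ be the set where the series on the left converges. It has probability one, and on it the terms tend to $0$, which is \eqref{Good}.
\end{proof}

The set $\Omega'$ depends only on the sequence $(X_n)$, and is fixed from now on. On it, the second estimate in \eqref{Good} gives
\begin{equation}\label{LLN}
\sum_{n=1}^NX_n\sim W_N\qquad\hbox{and}\qquad\sum_{n=1}^N\vert Y_n\vert\leq\sum_{n=1}^NX_n+W_N=O(N^\beta).
\end{equation}
In particular, $n_k$ is defined for every $k\geq1$.

\section{An almost sure norm estimate}\label{4}

We now pass from the matrix $H_N$ to an arbitrary contraction on $L^p(M)$.

\begin{proposition}\label{Decay}
Let $1<p<\infty$. There exists $\delta>0$ such that, for every $\omega\in\Omega'$ and every contraction $T\colon L^p(M)\to L^p(M)$,
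$$
\Bignorm{\sum_{n=1}^NY_n(\omega)T^n}_{L^p\to L^p}=o(N^{\beta-\delta}).
$$
\end{proposition}

\begin{proof}
Let $H_N$ act on $\ell^r_N(L^r(M))$ by $(u_j)_j\mapsto(\sum_jh_{ij}u_j)_i$. For $r=2$ this is the Hilbert space operator $H_N\otimes I$, whose norm is $o(N^{3\beta/4})$ by \eqref{Good}. For $r=1$ and $r=\infty$ its norm is at most $\sum_{n\leq N}\vert Y_n\vert=O(N^\beta)$, since each $Y_n$ occurs at most once in any row or column. Put $\theta=2\min\{1/p,1/p'\}$ and $\delta=\theta\beta/4$. By the Riesz--Thorin theorem, the norm of $H_N$ on $\ell^p_N(L^p(M))$ is $o(N^{\beta-\delta})$.

Define $J\colon L^p(M)\to\ell^p_N(L^p(M))$ and $R\colon\ell^p_N(L^p(M))\to L^p(M)$ by
$$
J(x)=\bigl(T^j(x)\bigr)_{j=1}^N\qquad\hbox{and}\qquad R\bigl((u_i)_{i=1}^N\bigr)=\sum_{i=1}^NT^{i-1}(u_i).
$$
Then $\norm{J}\leq N^{1/p}$ and, by H\"older's inequality, $\norm{R}\leq N^{1/p'}$. Each $n\leq N$ equals $i+j-1$ for exactly $n$ pairs $(i,j)$, so
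$$
RH_NJ=\sum_{i,j=1}^Nh_{ij}T^{i+j-1}=\sum_{n=1}^NnY_nT^n.
$$
The last sum therefore has norm $o(N^{1+\beta-\delta})$. As $\delta<\beta$, Lemma \ref{Abel} applies with $a=1+\beta-\delta$ and $b=1$, and removes the factor $n$.
\end{proof}

\section{Pointwise convergence}\label{5}

Let $1<p<\infty$. For a contraction $T$ on $L^p(M)$, write $A_N=\frac1N\sum_{n=1}^NT^n$. By the mean ergodic theorem in reflexive spaces, $A_N$ converges strongly to the projection $Q$ onto ${\rm Ker}(I-T)$ along $\overline{\rm Ran}(I-T)$. If $T$ is positive, so is $Q$.

\subsection{Dunford--Schwartz operators}

A positive Dunford--Schwartz operator is a positive linear contraction $T\colon M\to M$ such that $\norm{T(x)}_1\leq\norm{x}_1$ for $x\in M\cap L^1(M)$. It induces a positive contraction on $L^p(M)$, still denoted by $T$. The individual ergodic theorem \cite[Corollary 6.4]{JX} states that such an operator satisfies
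\begin{equation}\label{IET}
A_N(x)\longrightarrow Q(x)\quad\hbox{b.a.u.},\qquad x\in L^p(M).
\end{equation}

Here is the theorem of Le Merdy and Zadeh. Recall that $\mathbb P(\Omega')=1$, and that $\Omega'$ does not depend on $M$, $T$, $p$ or $x$.

\begin{theorem}\label{Main}
Let $T$ be a positive Dunford--Schwartz operator on $M$ and let $1<p<\infty$. For every $\omega\in\Omega'$ and every $x\in L^p(M)$:
\begin{itemize}
\item[(1)] $\displaystyle\frac1{W_N}\sum_{n=1}^NX_n(\omega)T^n(x)\longrightarrow Q(x)$ b.a.u.\ as $N\to\infty$;
\item[(2)] $\displaystyle\frac1m\sum_{k=1}^mT^{n_k(\omega)}(x)\longrightarrow Q(x)$ b.a.u.\ as $m\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\omega\in\Omega'$ and $\varepsilon>0$. By linearity, we may suppose that $x\geq0$.

\smallskip
\emph{Step 1: the projection.} Take $\delta$ from Proposition \ref{Decay}, fix an integer $s\geq3/\delta$ and put $N_j=j^s$. The self-adjoint elements
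$$
d_j=\frac1{W_{N_j}}\sum_{n=1}^{N_j}Y_nT^n(x),\qquad j\geq1,
$$
satisfy $\norm{d_j}_p=O(j^{-3})$. Hence
$$
c=Q(x)+\sum_{n=1}^\infty2^{-n}T^n(x)+\sum_{j=1}^\infty j\,\vert d_j\vert
$$
belongs to $L^p(M)_+$, and it dominates each of its summands. By \eqref{Cheb}, there is $\lambda>0$ such that $f=\chi_{[0,\lambda]}(c)$ satisfies $\tau(1-f)<\varepsilon/2$. By \eqref{IET}, there is a projection $g$ with $\tau(1-g)<\varepsilon/2$ and $\norm{g(A_N(x)-Q(x))g}_\infty\to0$.

Let $e=f\wedge g$, so that $\tau(1-e)<\varepsilon$. By \eqref{Cut}, the elements $z=eQ(x)e$ and $z_n=eT^n(x)e$ lie in $M_+$, and $\norm{ed_je}_\infty\leq\lambda/j$. Since $e\leq g$, we also have $\norm{\sum_{n=1}^N(z_n-z)}_\infty=o(N)$.

\smallskip
\emph{Step 2: convergence in the norm of $M$.} Put $S_N=\sum_{n=1}^NX_nz_n$. Then
$$
S_N-W_Nz=\sum_{n=1}^Nn^{-\alpha}(z_n-z)+\sum_{n=1}^NY_nz_n.
$$
The first sum is $o(W_N)$ by Lemma \ref{Abel}, with $a=1$ and $b=\alpha$. For $N=N_j$, the second sum equals $W_{N_j}ed_je$. Therefore
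\begin{equation}\label{Sub}
\norm{S_{N_j}-W_{N_j}z}_\infty=o(W_{N_j}).
\end{equation}
The sequences $(S_N)$ and $(W_Nz)$ are non-decreasing, so for $N_j\leq N<N_{j+1}$,
$$
S_{N_j}-W_{N_{j+1}}z\ \leq\ S_N-W_Nz\ \leq\ S_{N_{j+1}}-W_{N_j}z.
$$
Since $W_{N_{j+1}}\sim W_{N_j}$, both outer terms have norm $o(W_{N_j})$ by \eqref{Sub}. The norm of the middle term is at most the larger of these two norms. Thus $S_N/W_N\to z$ in $M$, which proves (1).

Finally, $m=X_1+\cdots+X_{n_m}\sim W_{n_m}$ by \eqref{LLN}. Hence $\frac1m\sum_{k=1}^mz_{n_k}=S_{n_m}/m\to z$ in $M$, which proves (2).
\end{proof}

\subsection{Positive contractions on a single $L^p$-space}

This subsection is a by-product and is not needed for Theorem \ref{Main}. The proof above used only that $T$ is a positive contraction on $L^p(M)$ satisfying \eqref{IET}. By the usual Banach principle, which we spell out, \eqref{IET} follows from a maximal inequality.

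\begin{theorem}\label{Single}
Let $1<p<\infty$ and let $T$ be a positive contraction on $L^p(M)$. Assume that there is a constant $C$ such that every $u\in L^p(M)_+$ admits $c\in L^p(M)_+$ with
\begin{equation}\label{Max}
\norm{c}_p\leq C\norm{u}_p\qquad\hbox{and}\qquad A_N(u)\leq c,\quad N\geq1.
\end{equation}
Then {\rm(1)} and {\rm(2)} of Theorem \ref{Main} hold for every $\omega\in\Omega'$ and every $x\in L^p(M)$.
\end{theorem}

\begin{proof}
It suffices to check \eqref{IET} for self-adjoint $x$. For each $j\geq1$, write $x-Q(x)=y_j-T(y_j)+r_j$ with $y_j,r_j\in L^p(M)$ self-adjoint and $\norm{r_j}_p\leq4^{-j}$. Then
$$
A_N(x)-Q(x)=v_{j,N}+A_N(r_j),\qquad v_{j,N}=\frac{T(y_j)-T^{N+1}(y_j)}{N}.
$$
Let $c_j$ be given by \eqref{Max} for $u=\vert r_j\vert$, and put $c=\sum_j2^jc_j\in L^p(M)_+$. Then $\pm A_N(r_j)\leq2^{-j}c$. Choose $\eta>0$ with $p(1-\eta)>1$, and let $e$ be the infimum of the projections
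$$
\chi_{[0,\lambda]}(c)\qquad\hbox{and}\qquad\chi_{[0,\lambda_jN^{-\eta}]}(\vert v_{j,N}\vert),\quad j,N\geq1.
$$
By \eqref{Cheb},
$$
\tau(1-e)\leq\lambda^{-p}\norm{c}_p^p+\sum_{j=1}^\infty\bigl(2\norm{y_j}_p/\lambda_j\bigr)^p\sum_{N=1}^\infty N^{-p(1-\eta)},
$$
which is as small as we wish if $\lambda$ and the $\lambda_j$ are large enough. By \eqref{Cut}, we have $\norm{e(A_N(x)-Q(x))e}_\infty\leq\lambda_jN^{-\eta}+2^{-j}\lambda$. Let $N\to\infty$, and then $j\to\infty$.
\end{proof}

\begin{remark}
By \cite[Theorem 1.3]{HRW}, condition \eqref{Max} holds for every $T$ in the strongly closed convex hull of the positive separating (Lamperti) contractions. So Theorem \ref{Single} contains \cite[Theorem 5.7]{LZ}. According to the recent preprint of Ghorui, Hong and Ray \cite[Theorem 1.1]{GHR}, condition \eqref{Max} holds for every positive contraction on $L^p(M)$, $1<p<\infty$. Granting that result, the assumption can be dropped from Theorem \ref{Single}.
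\end{remark}

\end{document}
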